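\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of SBV regularity]{A short proof of SBV regularity
for Hamilton-Jacobi equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bianchini, De Lellis and Robyr:
if $H\in C^2(\R^n)$ is uniformly convex and $u$ is a viscosity solution of
$$
\partial_t u+H(D_xu)=0\qquad\textrm{in }\Omega\subset\R\times\R^n\,,
$$
then $D_xu(t,\cdot)$ is in $SBV_{loc}$ for all but countably many $t$, and
$D_xu,\partial_tu\in SBV_{loc}(\Omega)$. The proof rests on the fact that
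the Jacobian of the characteristic flow is a polynomial in time.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the second derivatives of viscosity solutions of
\begin{equation}\label{e:HJ}
\partial_t u+H(D_xu)=0\qquad\textrm{in an open set }
\Omega\subset\R\times\R^n\,,
\end{equation}
where the Hamiltonian satisfies, for some constant $c_H>0$,
\begin{equation}\label{e:H}
H\in C^2(\R^n)\,,\qquad c_H^{-1}Id_n\leq D^2H\leq c_H Id_n\,.
\end{equation}
Such solutions are locally semiconcave (see \cite{cansin,lions} for the
general theory), so their second derivatives are Radon measures. A priori
these measures have an absolutely continuous part, a jump part carried by the
shocks, and a Cantor part. The space $SBV$ consists of the $BV$ functions
whose derivative has no Cantor part. Bianchini, De Lellis and Robyr
\cite[Theorem 1.1]{bdr} proved that the equation allows a Cantor part only at
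countably many times.

\begin{teo}\label{t:main}
Assume \eqref{e:H}, let $u$ be a viscosity solution of \eqref{e:HJ} and write
$\Omega_t:=\{x:(t,x)\in\Omega\}$. Then
$D_xu(t,\cdot)\in SBV_{loc}(\Omega_t)$ for every $t$ outside an at most
countable set. Moreover, $D_xu$ and $\partial_tu$ belong to
$SBV_{loc}(\Omega)$.
\end{teo}

\begin{cor}\label{c:stat}
Assume \eqref{e:H}. If $u$ is a viscosity solution of $H(Du)=0$ in an open
set $U\subset\R^n$, then $Du\in SBV_{loc}(U)$.
\end{cor}

The case $n=1$ of Theorem \ref{t:main} is due to Ambrosio and De Lellis
\cite{adl}. Bianchini and Tonon \cite{bt} extended the theorem to Hamiltonians
depending on $(t,x)$; see \cite{dl} for a survey of related results. The proof
in \cite{bdr} follows the volume of the set of initial points whose
characteristics survive up to time $t$. This volume is monotone in $t$, and the
work consists in showing that a Cantor part makes it jump. That takes two
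volume estimates for set-valued maps, which are obtained from the Hille-Yosida
approximation and the convergence of monotone graphs as currents \cite{aa}.

Our proof needs neither the monotone quantity nor the volume estimates, and
it involves no regularization and no currents. It has three steps. First, the
characteristics belong to a single family of lines
$t\mapsto z+(t-\delta)V(z)$ with $V$ Lipschitz. Second, the Jacobian
$\det(Id_n+(t-\delta)DV(z))$ is a nonzero polynomial in $t$, so that, except
at countably many times, it is nonzero for a.e.\ $z$. Third, by the area
formula and Fubini's theorem, a Jacobian which is nonzero a.e.\ rules out a
Cantor part. The last step works equally well in space-time, so the chain rule
in $BV$ is not needed either. Beyond basic measure theory and convex analysis,
we use only the textbook facts recalled in Section \ref{s:prel}.

Each step has classical antecedents. The first is Mather's shortening lemma
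\cite{mather} (see also \cite{bb} and \cite[Chapter 8]{villani}), which takes a
few lines in our setting. Lipschitz families of segments with a polynomial
Jacobian underlie the Steiner formulas of Federer \cite{federer} and of Hug,
Last and Weil \cite{hlw}. For $n=1$ the second step is the familiar picture of
wave breaking, in which the tangent at a given point of a sheared graph turns
vertical at most once; as far as we recall, its use as a heuristic for $SBV$
regularity goes back to Bressan. The third step is a variant of the
Banach-Zarecki theorem, and the idea of studying the derivative of a monotone
map through a Lipschitz parametrization of its graph is that of Alberti and
Ambrosio \cite{aa}. Our contribution is to combine these ideas into a direct
proof of Theorem \ref{t:main}.

\section{Preliminaries: Lipschitz maps and semiconcave functions}
\label{s:prel}

We write $|E|$ for the Lebesgue measure of $E\subset\R^d$ and call $E$
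\emph{null} if $|E|=0$. The open ball with center $0$ and radius $R$ is $B_R$.

\subsection{Lipschitz maps}
A Lipschitz map from a subset of $\R^d$ to $\R^d$ has a Lipschitz extension to
$\R^d$. A locally Lipschitz map $\Phi:\R^d\to\R^d$ is differentiable a.e.\ and
satisfies the area formula
$$
\int_N|\det D\Phi|\,dz=\int_{\R^d}\#\big(N\cap\Phi^{-1}(x)\big)\,dx
$$
for every measurable $N$ (see \cite[Sections 3.1 and 3.3]{eg}). We need only
the following immediate consequence.

\begin{prop}\label{p:null}
A locally Lipschitz map $\Phi:\R^d\to\R^d$ sends null sets to null sets. If
$\det D\Phi\neq0$ a.e., then also $\Phi^{-1}(E)$ is null for every null Borel
set $E$.
\end{prop}

\subsection{BV and SBV functions}
Let $U\subset\R^d$ be open and $F\in BV_{loc}(U,\R^k)$. The measure $DF$ is the
sum of its absolutely continuous, jump and Cantor parts, which are mutually
singular. By definition, $F\in SBV_{loc}(U)$ if the Cantor part $D_cF$ is zero;
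this is a local property. The measure $|D_cF|$ is concentrated on a null set,
and it vanishes on every Borel set which is $\sigma$-finite for
$\mathcal H^{d-1}$ (see \cite[Section 3.9]{afp}).

\subsection{Semiconcave functions}
A function $f:U\to\R$ is \emph{locally semiconcave} if every point has a convex
neighborhood on which $\frac C2|x|^2-f(x)$ is convex for some $C$. In this case
$Df\in BV_{loc}(U)$, because the Hessian of a convex function is a positive
semidefinite matrix of Radon measures \cite[Section 6.3]{eg}. The Borel set of
points where $f$ is not differentiable is countably $(d-1)$-rectifiable
\cite[Section 4.1]{cansin}, hence $\sigma$-finite for $\mathcal H^{d-1}$.
Therefore the Cantor part of $D^2f$ is concentrated on a null set of points of
differentiability. By inner regularity we get the following.

\begin{prop}\label{p:sbv}
Let $f$ or $-f$ be locally semiconcave in $U$. If $|D^2f|(E)=0$ for every
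compact null set $E\subset U$ of points of differentiability of $f$, then
$Df\in SBV_{loc}(U)$.
\end{prop}

\section{Hamilton-Jacobi equations}

The only property of viscosity solutions that we use is that they are locally
given by the Hopf-Lax formula. This is well known, and we include a proof to
keep the note self-contained.

\begin{defi}
A function $u\in C(\Omega)$ is a \emph{viscosity solution} of \eqref{e:HJ} if,
for every $C^1$ function $\varphi$, one has
$\partial_t\varphi+H(D_x\varphi)\leq0$ at the local maxima of $u-\varphi$ and
$\partial_t\varphi+H(D_x\varphi)\geq0$ at its local minima. Viscosity solutions
of $H(Du)=0$ are defined in the same way.
\end{defi}

Testing only with smooth functions gives the same notion \cite{cel}.

Let $L(v):=\sup_p\{p\cdot v-H(p)\}$. By \eqref{e:H} we have $L\in C^2(\R^n)$,
$DL=(DH)^{-1}$ and $c_H^{-1}Id_n\leq D^2L\leq c_HId_n$. In particular
\begin{equation}\label{e:L}
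c_H^{-1}|h|^2\leq L(m+h)+L(m-h)-2L(m)\leq c_H|h|^2
\qquad\textrm{for all }m,h\in\R^n.
\end{equation}
The action $A(t,x):=tL(x/t)$ is a $C^2$ solution of \eqref{e:HJ} for $t>0$,
since
\begin{equation}\label{e:DA}
D_xA=DL(v)\,,\qquad \partial_tA=L(v)-v\cdot DL(v)=-H(DL(v))\,,
\qquad\textrm{where } v=x/t\,.
\end{equation}
As $A(t,x)\geq p\cdot x-tH(p)$ for every $p$, we also have
\begin{equation}\label{e:coerc}
A(t,x)\geq-tH(0)\qquad\textrm{and}\qquad
\lim_{t\downarrow0}\,\inf_{|x|\geq r}A(t,x)=+\infty
\quad\textrm{for every }r>0\,.
\end{equation}

\begin{prop}[Local Hopf-Lax formula]\label{p:HL}
Let $u$ be a viscosity solution of \eqref{e:HJ}. After a translation of the
coordinates, any given point of $\Omega$ has a neighborhood $]0,T[\times B_R$
on which
\begin{equation}\label{e:HL}
u(t,x)=\min_{y\in K}\,\{g(y)+A(t,x-y)\}\,,
\end{equation}
where $K\subset\R^n$ is compact and $g:K\to\R$ is continuous.
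\end{prop}

\begin{proof}
We first compare $u$ with classical solutions. Let
$Q=[a,b[\times\overline B_r\subset\Omega$, let $\partial_pQ$ be the union of
its bottom $\{a\}\times\overline B_r$ and its side $[a,b[\times\partial B_r$,
and let $\psi(s,z)$ be a $C^1$ solution of \eqref{e:HJ} near $Q$. Then
\begin{equation}\label{e:comp}
\inf_{\partial_pQ}(u-\psi)\leq u-\psi\leq\sup_{\partial_pQ}(u-\psi)
\qquad\textrm{on }Q\,.
\end{equation}
Indeed, for $\eps>0$ and $a<b'<b$, the function $u-\psi-\eps/(b'-s)$ has a
maximum on $[a,b'[\times\overline B_r$. It lies on $\partial_pQ$, because an
interior maximum would give $\eps/(b'-s)^2\leq0$. Letting $\eps\downarrow0$ and
then $b'\uparrow b$ we get the upper bound. The lower bound is symmetric.

Let the given point be $(t_0,0)$. Choose $R,M>0$ so that
$[t_0-R,t_0+R]\times\overline B_{3R}$ lies in $\Omega$ and $|u|\leq M$ on it.
By \eqref{e:coerc} there is $T\in\,]0,R[$ such that $A(s,z)\geq2M+1$ whenever
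$0<s\leq T$ and $|z|\geq R$. Translate time so that $t_0=T/2$, set
$K:=\overline B_{2R}$ and $g:=u(0,\cdot)$, and fix $(t,x)\in\,]0,T[\times B_R$.

For $y\in K$ and $0<a<t$, apply \eqref{e:comp} to $\psi(s,z)=A(s,z-y)$ on
$[a,T[\times\overline B_{3R}$. On the side, $u-\psi\leq-M-1<g(y)$. On the
bottom, \eqref{e:coerc} and the continuity of $u$ give
$\limsup_{a\downarrow0}\max_z(u-\psi)(a,z)\leq g(y)$. Hence
$u(t,x)\leq g(y)+A(t,x-y)$.

Next apply \eqref{e:comp} to the solution $\psi(s,z)=-A(t-s,x-z)$ on
$[0,t[\times K$. On the side, $u-\psi\geq M+1$. On the bottom, the minimum of
$u-\psi$ is the right hand side of \eqref{e:HL}, which we call $\mu$. Thus
$u(s,x)+(t-s)L(0)\geq\min\{M+1,\mu\}$ for $0<s<t$. Letting $s\uparrow t$ and
recalling that $u\leq M$, we get $u(t,x)\geq\mu$.
\end{proof}

\section{Proof of the main Theorem}

\subsection{Preliminary remarks}
Countably many of the neighborhoods in Proposition \ref{p:HL} cover $\Omega$.
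It is therefore enough to prove Theorem \ref{t:main} for the function $u$
defined by \eqref{e:HL} on all of $]0,\infty[\times\R^n$. Since this set is
exhausted by countably many half-spaces $\{t>2\delta\}$, we may also fix
$\delta>0$ and take
$$
\Omega=\,]2\delta,\infty[\times\R^n\,.
$$

The functions $(t,x)\mapsto g(y)+A(t,x-y)$ have locally bounded Hessians,
uniformly in $y\in K$. A minimum of concave functions is concave, so $u$ is
locally semiconcave in $(t,x)$. In particular, each $u(t,\cdot)$ is locally
semiconcave.

\subsection{Three lemmas}
We call $(y,v)$ a \emph{characteristic ending at} $(t,x)\in\Omega$ if $y$
attains the minimum in \eqref{e:HL} and $v=(x-y)/t$. At least one characteristic
ends at each point of $\Omega$. The first lemma says that the velocity of a
characteristic is a Lipschitz function of its position at time $\delta$.

\begin{lem}\label{l:lip}
There is a Lipschitz map $V:\R^n\to\R^n$ such that $V(y+\delta v)=v$ for every
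characteristic $(y,v)$ ending at a point of $\Omega$.
\end{lem}

The other two lemmas do not involve the equation.

\begin{lem}\label{l:det}
Let $V:\R^n\to\R^n$ be Lipschitz. For every $\tau\in\R$ outside an at most
countable set, $\det(Id_n+\tau DV(z))\neq0$ for a.e.\ $z$.
\end{lem}

\begin{lem}\label{l:crit}
Let $f$ be locally semiconcave in an open set $U\subset\R^d$, and let
$\Phi,P:\R^d\to\R^d$ be locally Lipschitz maps such that
\begin{itemize}
\item[(i)] for each $x\in U$ where $f$ is differentiable there is $z\in\R^d$
with $x=\Phi(z)$ and $Df(x)=P(z)$;
\item[(ii)] $\det D\Phi\neq0$ a.e.
\end{itemize}
Then $Df\in SBV_{loc}(U)$.
\end{lem}

The lemmas are proved in Section \ref{s:lemmas}.

\subsection{Proof of Theorem \ref{t:main}}
Take $V$ from Lemma \ref{l:lip} and define the Lipschitz maps
$$
\Phi_t(z):=z+(t-\delta)V(z)\,,\qquad P(z):=DL(V(z))\,.
$$
Let $(t,x)\in\Omega$, let $(y,v)$ be a characteristic ending there, and put
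$z:=y+\delta v$. Then $V(z)=v$, so $x=y+tv=\Phi_t(z)$. The function
$(s,\xi)\mapsto g(y)+A(s,\xi-y)$ lies above $u$ and equals $u$ at $(t,x)$.
Hence, by \eqref{e:DA},
\begin{equation}\label{e:graph}
x=\Phi_t(z)\,,\qquad D_xu(t,x)=P(z)\,,\qquad \partial_tu(t,x)=-H(P(z))\,,
\end{equation}
where each of the last two identities holds if its left hand side exists.

By Lemma \ref{l:det}, $\det D\Phi_t\neq0$ a.e.\ for every $t$ outside an at most
countable set. For each such $t>2\delta$, \eqref{e:graph} shows that Lemma
\ref{l:crit} applies to $f=u(t,\cdot)$ with the maps $\Phi_t$ and $P$. Thus
$D_xu(t,\cdot)\in SBV_{loc}(\R^n)$.

For the last assertion, apply Lemma \ref{l:crit} with $d=n+1$ to $f=u$ and the
locally Lipschitz maps
$$
\widehat\Phi(t,z):=(t,\Phi_t(z))\,,\qquad
\widehat P(t,z):=\big(-H(P(z)),P(z)\big)\,.
$$
Condition (i) is again \eqref{e:graph}. Condition (ii) follows from Fubini's
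theorem, since $\det D\widehat\Phi(t,z)=\det D\Phi_t(z)$. Hence
$(\partial_tu,D_xu)\in SBV_{loc}(\Omega)$. \qed

\begin{re}
The map $\Phi_t$ need not be injective, and many of the lines
$t\mapsto\Phi_t(z)$ may have stopped minimizing, or may never have minimized.
This is harmless, because Lemma \ref{l:crit} only requires the graph of the
gradient to be \emph{contained} in the image of $(\Phi_t,P)$. For this reason
we do not have to keep track of the characteristics absorbed by shocks.
\end{re}

\subsection{The stationary equation}
Let $u$ be as in Corollary \ref{c:stat} and put $w(t,x):=u(x)$. At a local
extremum of $w-\varphi$ we have $\partial_t\varphi=0$, so $w$ is a viscosity
solution of \eqref{e:HJ} in $\R\times U$. Choosing one time outside the
exceptional set of Theorem \ref{t:main} gives $Du\in SBV_{loc}(U)$. \qed

\section{Proofs of Lemmas \ref{l:lip}, \ref{l:det} and \ref{l:crit}}
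\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:lip}}
For $i=1,2$ let $(y_i,v_i)$ be a characteristic ending at $(t_i,x_i)\in\Omega$.
Set $z_i:=y_i+\delta v_i$ and $w:=(y_1-y_2)/(2\delta)$. Using $y_2$ as a
competitor in \eqref{e:HL} at $(t_1,x_1)$, and then the convexity of $L$ together
with $2\delta/t_1<1$, we get
$$
g(y_1)-g(y_2)\leq t_1\Big[L\Big(v_1+\frac{2\delta}{t_1}\,w\Big)-L(v_1)\Big]
\leq2\delta\,\big[L(v_1+w)-L(v_1)\big]\,.
$$
Exchanging the indices and adding the two inequalities gives
$$
L(v_1)+L(v_2)\leq L(v_1+w)+L(v_2-w)\,.
$$
This reads $L(m+h)+L(m-h)\leq L(m+k)+L(m-k)$, where
$$
m:=\frac{v_1+v_2}2\,,\qquad h:=\frac{v_1-v_2}2\,,\qquad
k:=h+w=\frac{z_1-z_2}{2\delta}\,.
$$
By \eqref{e:L} we conclude that $c_H^{-1}|h|^2\leq c_H|k|^2$, that is,
$$
|v_1-v_2|\leq\frac{c_H}{\delta}\,|z_1-z_2|\,.
$$
So $y+\delta v\mapsto v$ is a well defined Lipschitz map on a subset of $\R^n$.
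Let $V$ be any Lipschitz extension of it to $\R^n$. \qed

\subsection{Proof of Lemma \ref{l:det}}
Let $Z_\tau$ be the set of points $z$ where $V$ is differentiable and
$\det(Id_n+\tau DV(z))=0$. For fixed $z$ this determinant is a polynomial in
$\tau$ of degree at most $n$, equal to $1$ at $\tau=0$. So each $z$ belongs to
at most $n$ of the sets $Z_\tau$, and for distinct $\tau_1,\dots,\tau_m$ and any
integer $k\geq1$ we have
$$
\sum_{j=1}^m|Z_{\tau_j}\cap B_k|\leq n\,|B_k|\,.
$$
Therefore $\{\tau:|Z_\tau\cap B_k|\geq1/k\}$ is finite for each $k$. The union
of these finite sets is $\{\tau:|Z_\tau|>0\}$. \qed

\subsection{Proof of Lemma \ref{l:crit}}
The statement is local. Replacing $f$ by $\frac C2|x|^2-f$ and $P$ by
$C\Phi-P$, we may assume that $f$ is convex and that $U$ is an open cube. Let
$E\subset U$ be a compact null set of points of differentiability of $f$. By
Proposition \ref{p:sbv} it suffices to prove $|D^2f|(E)=0$. Since $D^2f$ is
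positive semidefinite, $2|\partial_{ij}f|\leq\partial_{ii}f+\partial_{jj}f$ as
measures. So we only have to show that $\partial_{ii}f(E)=0$ for each $i$, and
we write the proof for $i=1$.

Write $x=(s,x')\in\R\times\R^{d-1}$, $f_{x'}(s):=f(s,x')$ and
$E_{x'}:=\{s:(s,x')\in E\}$. By (ii) and Proposition \ref{p:null}, the set
$N:=\Phi^{-1}(E)$ is null. By (i), the set
$$
G:=\{(\partial_1f(x),x'):x\in E\}\subset\R^d
$$
is contained in the image of $N$ under the locally Lipschitz map with
components $(P^1,\Phi^2,\dots,\Phi^d)$. Hence $G$ is null, again by Proposition
\ref{p:null}. The slice of $G$ at $x'$ is $f_{x'}'(E_{x'})$, so Fubini's theorem
gives
\begin{equation}\label{e:slices}
|f_{x'}'(E_{x'})|=0\qquad\textrm{for a.e. }x'.
\end{equation}

Fix such an $x'$. The convex function $f_{x'}$ is differentiable at the points
of $E_{x'}$. Thus the nonnegative measure $f_{x'}''$ satisfies
$f_{x'}''([a,b])=f_{x'}'(b)-f_{x'}'(a)$ for all $a\leq b$ in $E_{x'}$. It follows
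that, for every interval $J$,
$$
f_{x'}''\big(\{s\in E_{x'}:f_{x'}'(s)\in J\}\big)\leq|J|\,.
$$
By \eqref{e:slices} we can cover $f_{x'}'(E_{x'})$ with countably many intervals
of arbitrarily small total length. Hence $f_{x'}''(E_{x'})=0$.

Finally, for $\varphi\in C_c^\infty(U)$, Fubini's theorem yields
$$
\int\varphi\,d(\partial_{11}f)=\int f\,\partial_{11}\varphi\,dx
=\int\Big(\int\varphi(\cdot,x')\,df_{x'}''\Big)\,dx'.
$$
Letting $\varphi$ decrease to the indicator function of the compact set $E$, we
obtain by dominated convergence
$$
\partial_{11}f(E)=\int f_{x'}''(E_{x'})\,dx'=0\,,
$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{aa} G. Alberti, L. Ambrosio,
\emph{A geometrical approach to monotone functions in $\R^n$},
Math. Z. 230 (1999), 259--316.

\bibitem{adl} L. Ambrosio, C. De Lellis,
\emph{A note on admissible solutions of 1D scalar conservation laws and 2D
Hamilton-Jacobi equations}, J. Hyperbolic Differ. Equ. 1 (2004), 813--826.

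\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{bb} P. Bernard, B. Buffoni,
\emph{Optimal mass transportation and Mather theory},
J. Eur. Math. Soc. 9 (2007), 85--121.

\bibitem{bdr} S. Bianchini, C. De Lellis, R. Robyr,
\emph{SBV regularity for Hamilton-Jacobi equations in $\R^n$},
Arch. Ration. Mech. Anal. 200 (2011), 1003--1021; arXiv:1002.4087.

\bibitem{bt} S. Bianchini, D. Tonon,
\emph{SBV regularity for Hamilton-Jacobi equations with Hamiltonian depending
on $(t,x)$}, SIAM J. Math. Anal. 44 (2012), 2179--2203.

\bibitem{cansin} P. Cannarsa, C. Sinestrari,
\emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control},
Birkh\"auser, 2004.

\bibitem{cel} M. G. Crandall, L. C. Evans, P.-L. Lions,
\emph{Some properties of viscosity solutions of Hamilton-Jacobi equations},
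Trans. Amer. Math. Soc. 282 (1984), 487--502.

\bibitem{dl} C. De Lellis,
\emph{Hyperbolic equations and SBV functions},
Journ\'ees \'Equations aux d\'eriv\'ees partielles (2010), Expos\'e VI.

\bibitem{eg} L. C. Evans, R. F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{federer} H. Federer,
\emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{hlw} D. Hug, G. Last, W. Weil,
\emph{A local Steiner-type formula for general closed sets and applications},
Math. Z. 246 (2004), 237--272.

\bibitem{lions} P.-L. Lions,
\emph{Generalized Solutions of Hamilton-Jacobi Equations}, Pitman, 1982.

\bibitem{mather} J. N. Mather,
\emph{Action minimizing invariant measures for positive definite Lagrangian
systems}, Math. Z. 207 (1991), 169--207.

\bibitem{villani} C. Villani,
\emph{Optimal Transport: Old and New}, Springer, 2009.

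\end{thebibliography}

\end{document}
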